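\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{The Size--Power Frontier of All Autocorrelation Robust Tests\\ and an Optimal Self-Normalizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A test on the mean of a time series must trade size distortion under unknown dependence against power. \citet{lls2021} found the best trade-off among kernel and series tests. We determine it among all tests, with its exact constant, for $q$ restrictions and spectral densities of smoothness $\beta\in(0,2]$ at the origin. For one restriction and $\beta=2$, the answer is the frontier of the quadratic spectral kernel, so prewhitening, resampling and data-driven bandwidths cannot improve on it uniformly. For $q\geq2$ the kernel frontier is not optimal: at the same size distortion, the power loss can be divided by $q$, and by no more. The bound is attained by a test that pools all coordinates into one scalar self-normalizer, computed from recursive means after a rough standardization. The test has the same size and power to second order for non-Gaussian linear processes, without Cram\'er's condition. As a consequence we obtain the exact minimax power loss of level-$\alpha$ tests, which is of order $n^{-\beta/(\beta+1)}$.
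\end{abstract}

\section{Introduction}

Testing the mean of a stationary time series is the prototype for heteroskedasticity and autocorrelation robust (HAR) inference. It arises in forecast comparison, in regression with dependent errors and in simulation output analysis. The main obstacle is the unknown long-run variance. An estimator that uses only the lowest frequencies is noisy, which costs power. One that uses more frequencies is biased, which distorts the size.

Self-normalization (SN) accepts a noisy normalizer and accounts for its noise in the critical value; see \citet{kvb2000}, \citet{lobato2001}, \citet{shao2010,shao2015} and the fixed-$b$ theory of \citet{kv2005}. \citet{jzs2023} brought SN to time series in metric spaces through recursive Fr\'echet variances, and recent work treats nonstationarity \citep{hm2026} and anytime-valid inference \citep{ks2026}. The size accuracy of such tests was studied by \citet{jansson2004}, \citet{spj2008} and \citet{zs2013}, and that of consistently studentized means by \citet{lahiri2010}, \citet{jirak2025} and \citet{clz2026}. It is well known that robustness costs power. How much of this cost is unavoidable, and which normalizer is best, is much less understood.

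The sharpest answer we know is due to \citet{lls2021}, who build on \citet{spj2008} and \citet{sun2014}. In the Gaussian location model they derived a size--power frontier for positive semidefinite kernel and orthonormal series tests, and showed that the quadratic spectral (QS) kernel attains it. Their result says nothing about other procedures, such as flat-top kernels \citep{politis2011}, prewhitening or the bootstrap. \citet{muller2007} and \citet{dou2024} took a decision-theoretic view. In particular, \citet{dou2024} derived optimal tests for a scalar mean when the normalized spectrum lies above a given envelope, using a diagonal approximation of the model and numerical computation. To our knowledge the frontier over all tests has not been determined, and it has not been known whether Wald-type statistics are optimal for joint hypotheses.

In this paper, we answer both questions. First, we prove a lower bound on the power loss of an arbitrary test in terms of its worst-case size distortion. For a single restriction it equals the QS frontier. For $q$ restrictions it is $q$ times smaller. Second, we construct a self-normalized test that attains the bound, and therefore improves on the kernel frontier by the factor $q$. Third, we show that the test attains the same size and power for non-Gaussian linear processes, lattice innovations included. As in \citet{lls2021}, power is averaged over the directions of the alternative.

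The construction resembles a device of \citet{jzs2023}. Their power-augmented and $N$-sample statistics add up several squared contrasts and divide by a single scalar, the sum of the recursive self-normalizers. No matrix is inverted. Normalizing by a trace goes back to \citet{dempster1958}, and in general it destroys pivotality. Our observation is that a rough preliminary standardization restores pivotality to second order at no cost, while pooling divides the variance of the normalizer by $q$. The spectral classes and the weights that we use are those of minimax linear estimation \citep{sy1978}. For $q=1$, the shape of our least favorable spectrum is that of \citet{dou2024}.

The rest of the paper is arranged as follows. Section~\ref{sec:pre} introduces the model and the criteria. Section~\ref{sec:lower} gives the lower bound. Section~\ref{sec:test} constructs the optimal test, and Section~\ref{sec:con} concludes. All proofs are in Appendix~\ref{sec:proof}.

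We use the following notation. The Euclidean, operator and Frobenius norms are $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$, and $x_+=\max(x,0)$. For a function of frequency, $\int g$ means $(2\pi)^{-1}\int_{-\pi}^{\pi}g(\lambda)\,d\lambda$. The letter $C$ denotes a positive constant that may change from line to line. We write $a_n\sim b_n$ if $a_n/b_n\to1$, and $a_n\asymp b_n$ if the ratio stays away from $0$ and $\infty$.

\section{Preliminaries and Settings}\label{sec:pre}

We observe $Y_t=\theta+X_t\in\R^q$, $t=1,\dots,n$, and test $\mathbb{H}_0:\theta=0$. The errors are centered and stationary, with $\Cov(X_t,X_s)=\int e^{\ii(t-s)\lambda}f(\lambda)$. They are Gaussian except in Section~\ref{sec:nongauss}. Fix $\beta\in(0,2]$, $L>0$ and $L_1\geq0$.

\begin{ass}\label{ass:class}
The spectral density belongs to the class $\F$ defined as follows. The long-run covariance $\Omega=f(0)$ is positive definite, and $\bar f=\Omega^{-1/2}f\Omega^{-1/2}$ satisfies
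$$
\|\mathrm{Re}\,\bar f(\lambda)-I\|\leq L|\lambda|^{\beta},\qquad \|\mathrm{Im}\,\bar f(\lambda)\|\leq L_1|\lambda|^{\beta/2},\qquad |\lambda|\leq\pi .
$$
\end{ass}

Size will be controlled over all of $\F$. The lower bound on the power loss will hold at each of the following reference spectra.

\begin{ass}\label{ass:ref}
$f_0(\lambda)=m(\lambda)\Omega_0$, where $\Omega_0$ is positive definite and $m$ is an even scalar function with $\inf m>0$. For some $L_*<L$ we have $-L_*|\lambda|^\beta\leq m(\lambda)-1\leq L|\lambda|^\beta$ on $[-\pi,\pi]$. Moreover, $m(\lambda)=1+L_0|\lambda|^\beta+o(|\lambda|^\beta)$ as $\lambda\to0$.
\end{ass}

Some restriction like Assumption~\ref{ass:class} is needed for size control; see \citet{pp2016}. The bound on the imaginary part is void when $q=1$. With $\beta=2$ and suitable $L,L_1$, the class contains any given process with $\sum_hh^2\|\Cov(X_h,X_0)\|<\infty$ and nonsingular $\Omega$. Assumption~\ref{ass:ref} implies $-L<L_0\leq L$, and it covers:
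\begin{itemize}
\item white noise, with $L_0=0$;
\item the autoregression with scalar coefficient $\varrho$, with $\beta=2$ and $L_0=-\varrho/(1-\varrho)^2$, when $L$ is large enough;
\item $m(\lambda)=1+L|\lambda|^\beta$, with $L_0=L$.
\end{itemize}

A test is any measurable function $\phi$ of the data with values in $[0,1]$. Let $\Pi_n(\phi;f,\delta)$ be its rejection probability when the spectrum is $f$ and
$$
\theta=n^{-1/2}\delta\,\Omega^{1/2}u,\qquad u\text{ uniform on the unit sphere of }\R^q .
$$
The case $\delta=0$ is the null hypothesis. Let $G_\delta$ and $g_\delta$ be the distribution function and density of the $\chi^2_q$ law with noncentrality $\delta^2$, and let $\ell_\delta=g_\delta/g_0$. For $\delta>0$, $\ell_\delta$ is a power series with positive coefficients. Define $c_\alpha$ by $G_0(c_\alpha)=1-\alpha$. The oracle test, which knows $\Omega$, has limiting power $\mathcal P_\delta(\alpha)=1-G_\delta(c_\alpha)$, and $\mathcal P_\delta'(\alpha)=\ell_\delta(c_\alpha)$.

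Given $f_0$, put $\alpha_n=\Pi_n(\phi;f_0,0)$. The size distortion and the size-adjusted power loss of $\phi$ are
\begin{equation}\label{eq:criteria}
\mathcal S_n(\phi)=\sup_{f\in\F}\Pi_n(\phi;f,0)-\alpha_n,\qquad
\mathcal D_n(\phi)=\mathcal P_\delta(\alpha_n)-\Pi_n(\phi;f_0,\delta).
\end{equation}
If the test has level $\alpha$ under white noise and $f_0$ is white noise, $\mathcal S_n$ is its largest over-rejection.

We fix $\alpha\in(0,1)$, write $c=c_\alpha$, and set
\begin{equation}\label{eq:const}
\rho_n=n^{-\beta/(\beta+1)},\qquad A_\delta=c\,g_\delta(c),\qquad B_\delta=c^2g_0(c)\,\ell_\delta'(c),\qquad C_\beta=\frac{2\pi(\beta+1)}{(2\beta+1)^{1+1/\beta}} .
\end{equation}
Note that $B_0=0$ and $\mathcal P'_\delta(\alpha)=A_\delta/A_0$.

\section{The Size--Power Frontier}\label{sec:lower}

The tests in the next theorem are arbitrary. They need not be invariant, and they may depend on $f_0$, $\delta$ and $\F$.

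\begin{thm}\label{thm:lower}
Let $f_0$ satisfy Assumption~\ref{ass:ref} and let $\delta>0$. Let $s_n>0$ satisfy $n^\beta s_n\to\infty$ and $s_n=O(\rho_n)$. For every sequence of tests $\phi_n$ with $\alpha_n\to\alpha$ and $\mathcal S_n(\phi_n)\leq s_n$,
\begin{equation}\label{eq:frontier}
\liminf_{n\to\infty}\; n\,s_n^{1/\beta}\,\mathcal D_n(\phi_n)\;\geq\;\frac{B_\delta C_\beta}{q}\,\{A_0(L+L_0)\}^{1/\beta}.
\end{equation}
\end{thm}

To compare with earlier work, take $\beta=2$ and let $f_0$ be white noise. For kernel and series tests, \citet{lls2021} obtain
$$
n\,\Delta_P\sqrt{\Delta_S/\omega^{(2)}}\;\geq\;\frac{3\pi\sqrt{10}}{25}\,B_\delta\sqrt{A_0}+o(1),
$$
with equality for the QS kernel; they state it after maximizing over $\delta$. Here $\Delta_P$ is the size-adjusted power loss and $\Delta_S$ is the over-rejection at a spectrum with $q^{-1}\tr\bar f(\lambda)=1-\omega^{(2)}\lambda^2/2+o(\lambda^2)$. The worst case in $\F$ is $\omega^{(2)}=2L$. Since $C_2=\sqrt2\cdot3\pi\sqrt{10}/25$, their bound is \eqref{eq:frontier} without the factor $1/q$.

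For $q=1$, the QS frontier therefore binds every test. A procedure with smaller bias at each fixed smooth spectrum cannot improve on it uniformly over $\F$. For $q\geq2$, Theorem~\ref{thm:lower} leaves room for an improvement by the factor $q$, and the next section realizes it.

\section{Pooled Self-Normalization}\label{sec:test}

\subsection{Test Statistics}

Let $\hat\theta_k$ be the mean of $Y_1,\dots,Y_k$. Put $\xi=\sqrt n\,\hat\theta_n$, and define the recursive contrasts $U_k=n^{-1/2}k(\hat\theta_k-\hat\theta_n)$. For $1\leq j<n$, let $\lambda_j=\pi j/n$ and $e_j(t)=\sqrt{2/n}\cos\{\lambda_j(t-1/2)\}$. By summation by parts, the rescaled sine coefficients of the contrasts are
$$
\zeta_j=2\sqrt2\,\sin(\lambda_j/2)\sum_{k=1}^{n-1}\sin(k\lambda_j)\,U_k=\sum_{t=1}^ne_j(t)Y_t .
$$
They do not depend on $\theta$. The usual self-normalizer is
$$
n^{-1}\sum_kU_kU_k^\top=\sum_j\{2n\sin(\lambda_j/2)\}^{-2}\zeta_j\zeta_j^\top .
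$$
We change its weights, and we pool its coordinates.

Choose integers $K$ and $J$ such that
\begin{equation}\label{eq:KJ}
K\rho_n\to\kappa\in(0,\infty),\qquad J/K\to\infty,\qquad (J/n)^{2\beta}=o(\rho_n).
\end{equation}
One admissible choice is $J=\lfloor n^{2\beta/(2\beta+1)}\rfloor$, the order that minimizes mean squared error \citep{andrews1991}. Let $w_j$ be proportional to $\{1-(j/K)^\beta\}_+$ with $\sum_{j\geq1}w_j=1$, and define
$$
\hat V=\sum_{j=1}^Kw_j\zeta_j\zeta_j^\top,\qquad \hat\Omega=\frac1J\sum_{j=1}^J\zeta_j\zeta_j^\top .
$$
The pooled statistic is
\begin{equation}\label{eq:T}
T_n=\frac{\xi^\top\hat\Omega^{-1}\xi}{q^{-1}\tr(\hat\Omega^{-1}\hat V)},
\end{equation}
with $T_n=0$ if the ratio is undefined. It is invariant under nonsingular linear maps of the data. For comparison we also consider the Wald statistic $W_n=\xi^\top\hat V^{-1}\xi$, which equals $T_n$ when $q=1$. For $\beta=2$ the weights $w_j$ form the spectral window of the QS kernel.

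The two matrices play different roles. The pilot $\hat\Omega$ supplies only the shape of the acceptance ellipsoid, since its scale cancels in \eqref{eq:T}. An error in the shape has trace zero and affects $\Pi_n$ only through its square, so the pilot can tolerate a large bias. The scale matters to first order and must come from the few low frequencies in $\hat V$. It is a single number, so all $q$ coordinates can be used to estimate it.

Riemann sums give
\begin{equation}\label{eq:bv}
\sum_jw_j\lambda_j^\beta\sim b(\kappa)\rho_n,\qquad v_n:=\sum_jw_j^2\sim v(\kappa)\rho_n,
\end{equation}
where
$$
b(\kappa)=\frac{(\pi\kappa)^\beta}{2\beta+1},\qquad v(\kappa)=\frac{2(\beta+1)}{(2\beta+1)\kappa}=C_\beta\,b(\kappa)^{-1/\beta}.
$$
For $x\in\R$, define the tests
$$
\phi_{n,x}=\mathbf 1\Big\{T_n>c\Big(1+\frac{c-q+2}{2q}v_n+x\rho_n\Big)\Big\},\qquad
\phi^W_{n,x}=\mathbf 1\Big\{W_n>c\Big(1+\frac{c+q}{2}v_n+x\rho_n\Big)\Big\}.
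$$
The terms in $v_n$ account for the noise of the normalizer. The choice $x=0$ calibrates the tests under white noise, and $x>0$ adds a margin for bias.

\subsection{Asymptotic Theory}

Let $b_n(f)=q^{-1}\E\tr(\Omega^{-1}\hat V)-1$ be the relative bias of the pooled normalizer.

\begin{thm}\label{thm:upper}
Suppose \eqref{eq:KJ} holds and fix $\delta\geq0$. Uniformly over $f\in\F$ and over $x$ in bounded sets,
\begin{align}
\Pi_n(\phi_{n,x};f,\delta)&=\mathcal P_\delta(\alpha)-A_\delta\{b_n(f)+x\rho_n\}-q^{-1}B_\delta v_n+o(\rho_n),\label{eq:expT}\\
\Pi_n(\phi^W_{n,x};f,\delta)&=\mathcal P_\delta(\alpha)-A_\delta\{b_n(f)+x\rho_n\}-B_\delta v_n+o(\rho_n).\label{eq:expW}
\end{align}
Moreover, $\sup_{f\in\F}|b_n(f)|\leq\{Lb(\kappa)+o(1)\}\rho_n$. If $f\in\F$ is fixed and $q^{-1}\tr\bar f(\lambda)=1+L_0|\lambda|^\beta+o(|\lambda|^\beta)$, then $b_n(f)=\{L_0b(\kappa)+o(1)\}\rho_n$.
\end{thm}

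Thus the two tests have the same null rejection probability up to $o(\rho_n)$, at every spectrum in $\F$. The size-adjusted power loss of the pooled test is $q$ times smaller.

\begin{cor}\label{cor:frontier}
For all $\kappa>0$, $x\in\R$, $\delta>0$ and all $f_0$ satisfying Assumption~\ref{ass:ref},
$$
\mathcal S_n(\phi_{n,x})\sim A_0(L+L_0)\,b(\kappa)\rho_n,\qquad \mathcal D_n(\phi_{n,x})\sim q^{-1}B_\delta\,v(\kappa)\rho_n .
$$
Hence $\phi_{n,x}$ attains equality in \eqref{eq:frontier} with $s_n=\mathcal S_n(\phi_{n,x})$.
\end{cor}

The test $\phi_{n,0}$ does not depend on $L$, $f_0$ or $\delta$, and it lies on the frontier for all of them at once. The tuning constant $\kappa$ only selects the point on the frontier.

We next consider tests whose level is guaranteed. Let $\mathcal H_n$ be the set of all tests with $\sup_{f\in\F}\Pi_n(\phi;f,0)\leq\alpha$, and put
$$
\mathcal R(y)=(\beta+1)\,(A_\delta\,y)^{1/(\beta+1)}\Big(\frac{B_\delta C_\beta}{\beta q}\Big)^{\beta/(\beta+1)} .
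$$

\begin{cor}\label{cor:minimax}
For $\delta>0$ and every $f_0$ satisfying Assumption~\ref{ass:ref},
\begin{align*}
\inf_{\phi\in\mathcal H_n}\{\mathcal P_\delta(\alpha)-\Pi_n(\phi;f_0,\delta)\}&\sim\mathcal R(L+L_0)\,\rho_n,\\
\inf_{\phi\in\mathcal H_n}\sup_{f\in\F}\{\mathcal P_\delta(\alpha)-\Pi_n(\phi;f,\delta)\}&\sim\mathcal R(2L)\,\rho_n .
\end{align*}
Both infima are approached by tests of the form $\phi_{n,x}$.
\end{cor}

The first statement rules out adaptation. A test that is valid over $\F$ loses power of order $\rho_n$ even when the data are white noise. \citet{ak2018} found a similar phenomenon for confidence intervals in nonparametric regression. By \eqref{eq:expW}, the best valid test of the form $\phi^W_{n,x}$ loses $q^{\beta/(\beta+1)}$ times the minimum. For $\beta=2$ this factor is $1.59$ at $q=2$ and $2.92$ at $q=5$.

\begin{rem}
If $f$ is a scalar function times a fixed matrix, invariance shows that the power of $\phi_{n,x}$ is the same in every direction $u$. For other spectra, the bias of the pilot can move power between directions. Our statements concern the average.
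\end{rem}

\subsection{Non-Gaussian Time Series}\label{sec:nongauss}

For $\beta>1$ the rate $\rho_n$ is smaller than $n^{-1/2}$, the usual order of skewness and lattice effects. It is therefore not evident that the frontier can be attained without Gaussianity.

\begin{ass}\label{ass:linear}
$X_t=\sum_{k\in\mathbb Z}\Psi_k\varepsilon_{t-k}$ with real $q\times p$ matrices $\Psi_k$ and $\sum_k\|\Psi_k\|^2<\infty$. The coordinates of all the $\varepsilon_t$ are independent copies of a variable with mean zero, variance one and finite moments of all orders.
\end{ass}

\begin{thm}\label{thm:nongauss}
Fix $p$ and the innovation law in Assumption~\ref{ass:linear}, and suppose \eqref{eq:KJ} holds. Then \eqref{eq:expT} holds uniformly over all filters $(\Psi_k)$ whose spectral density lies in $\F$, and over $x$ in bounded sets.
\end{thm}

Enlarging the model can only strengthen the lower bounds. Hence Corollaries~\ref{cor:frontier} and \ref{cor:minimax} remain true, with the same constants, when the suprema also range over these linear processes. The innovations may be discrete, because the noise of the normalizer smooths the distribution of $T_n$.

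\section{Conclusion}\label{sec:con}

We have determined the size--power frontier over all tests for the mean of a time series. The QS frontier is sharp for a single restriction. For $q$ restrictions the true frontier is $q$ times lower, and a self-normalizer pooled across coordinates attains it, for Gaussian and non-Gaussian linear processes alike.

Several questions remain. Our results are asymptotic, and we have not studied finite samples. The constant in \eqref{eq:frontier} is tied to the envelope class $\F$, and it may be smaller for classes that bound derivatives of the spectrum. The statistic \eqref{eq:T} can be computed from any recursive estimator, including regression coefficients and the Fr\'echet variances of \citet{jzs2023}, but we have proved its optimality only for the mean.

\appendix
\section{Technical Proofs}\label{sec:proof}

\subsection{Auxiliary Lemmas}

The class $\F$, the alternatives and the statistics are invariant under nonsingular linear maps of the data. We therefore assume $\Omega=I$, or $\Omega_0=I$, throughout. Then $\|f(\lambda)-I\|\leq C|\lambda|^{\beta/2}$.

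For a sequence $x_1,\dots,x_n$, write $\hat x(\lambda)=\sum_tx_te^{\ii t\lambda}$. Let $e_0(t)=n^{-1/2}$ and $\zeta_0=\sum_te_0(t)X_t$, so that $\xi=\zeta_0+\delta u$. The vectors $e_0,\dots,e_{n-1}$ are orthonormal. Hence so are the functions $\hat e_j$, and
$$
\Cov(\zeta_j,\zeta_k)=\int\hat e_j\overline{\hat e_k}\,f .
$$
The Fej\'er kernel $F_n=|\hat e_0|^2$ satisfies $F_n(\lambda)\leq\min\{n,\pi^2/(n\lambda^2)\}$ on $[-\pi,\pi]$. Consequently
$$
r_n:=\int|\lambda|^\beta F_n=O(n^{-\beta}+n^{-1}\log n)=o(\rho_n).
$$

We use the inequalities of \citet{whittle1960}. If $y$ has independent centered coordinates with uniformly bounded moments of every order, then for each $k\geq2$, each vector $a$ and each matrix $M$,
\begin{equation}\label{eq:whittle}
\|a^\top y\|_{L^k}\leq C|a|,\qquad \|y^\top My-\E\,y^\top My\|_{L^k}\leq C\|M\|_F .
\end{equation}

\begin{lem}\label{lem:cov}
Suppose \eqref{eq:KJ} holds, and let $\mathsf C$ be the covariance matrix of the stacked vector $\zeta=(\zeta_1,\dots,\zeta_J)$. Uniformly over $f\in\F$:
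\begin{enumerate}
\item[(a)] $\|\Cov(\zeta_0)-I\|\leq Lr_n$ and $\sum_{j\geq1}\|\Cov(\zeta_j,\zeta_0)\|_F^2\leq Cr_n$;
\item[(b)] $\|\mathsf C-I\|\to0$;
\item[(c)] for Gaussian errors, and under Assumption~\ref{ass:linear}, $\E\|\hat V-I\|^k=O(\rho_n^{k/2})$ for every $k\geq1$, and $\E\|\hat\Omega-I\|^2=o(\rho_n)$.
\end{enumerate}
The claims about $b_n(f)$ in Theorem~\ref{thm:upper} also hold.
\end{lem}

\begin{proof}
(a) Since $|\hat e_j|^2$ is even and $\mathrm{Im}f$ is odd, $\Cov(\zeta_j)=\int|\hat e_j|^2\,\mathrm{Re}f$. The case $j=0$ gives the first bound. For $j\geq1$ we have $\Cov(\zeta_j,\zeta_0)=\int\hat e_j\overline{\hat e_0}(f-I)$. Bessel's inequality bounds the sum of squares by $\int F_n\|f-I\|_F^2\leq Cr_n$.

(b) Let $a=(a_1,\dots,a_J)$ be a unit vector with $a_j\in\R^q$. Put $x_t=\sum_ja_je_j(t)$ for $1\leq t\leq n$, and $x_t=0$ otherwise. The $e_j$ diagonalize the form $\sum_{t=1}^{n-1}(x_{t+1}-x_t)^2$, with eigenvalues $4\sin^2(\lambda_j/2)$. Also $|x_1|^2+|x_n|^2\leq4J/n$. Hence
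$$
\int\lambda^2|\hat x|^2\leq C\sum_{t\in\mathbb Z}|x_{t+1}-x_t|^2\leq C(\lambda_J^2+J/n).
$$
By Jensen's inequality, $|a^\top(\mathsf C-I)a|\leq C\int|\lambda|^{\beta/2}|\hat x|^2\leq C(\lambda_J^2+J/n)^{\beta/4}\to0$.

We turn to the bias. Writing the cosine as a sum of two exponentials gives $|\hat e_j(\lambda)|^2\leq F_n(\lambda-\lambda_j)+F_n(\lambda+\lambda_j)$. The distance from $\lambda\pm\lambda_j$ to $2\pi\mathbb Z$ is at least $\big||\lambda|-\lambda_j\big|$. Therefore $\int\big||\lambda|-\lambda_j\big|^\beta|\hat e_j|^2\leq2r_n$. For every $\eta>0$ and $x,y\geq0$ we have $|x^\beta-y^\beta|\leq\eta y^\beta+C_\eta|x-y|^\beta$, so
\begin{equation}\label{eq:leak}
\Big|\int|\lambda|^\beta|\hat e_j|^2-\lambda_j^\beta\Big|\leq\eta\lambda_j^\beta+C_\eta r_n .
\end{equation}
Together with \eqref{eq:bv}, this gives $|b_n(f)|\leq\|\E\hat V-I\|\leq\{Lb(\kappa)+o(1)\}\rho_n$.

Now suppose that $q^{-1}\tr f=1+L_0|\lambda|^\beta+o(|\lambda|^\beta)$. The remainder is at most $\eta|\lambda|^\beta$ on a fixed neighborhood of $0$ and is bounded elsewhere. For $j\leq K$, the mass of $|\hat e_j|^2$ outside this neighborhood is $O(r_n)$. So \eqref{eq:leak} gives $b_n(f)=\{L_0b(\kappa)+o(1)\}\rho_n$.

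(c) By \eqref{eq:leak}, $\|\E\hat\Omega-I\|\leq C\{(J/n)^\beta+r_n\}$. In both models $\zeta$ is a linear image of independent standardized variables, under a map of norm $\|\mathsf C\|^{1/2}$. By \eqref{eq:whittle}, the centered entries of $\hat V$ and $\hat\Omega$ have $L^k$ norms $O(v_n^{1/2})$ and $O(J^{-1/2})$. Now use \eqref{eq:KJ}.
\end{proof}

\begin{lem}\label{lem:lr}
Let $H$ be a positive semidefinite $n\times n$ matrix with $\|H\|_F\to0$, and let $e\in\R^n$ be a unit vector. Let $Z$ be an $n\times q$ matrix with independent columns, distributed as $N(0,I)$ under $P_0$ and as $N(0,I+H)$ under $P_1$. Put $\Lambda=dP_1/dP_0$ and $\Lambda'=\E_0\{\Lambda\mid(I-ee^\top)Z\}$. Then
$$
\E_0(\Lambda'-1)^2\leq\{1+o(1)\}\frac q2\|H\|_F^2,\qquad \E_0(\Lambda'-1)^4\leq C\|H\|_F^4,\qquad \E_0(\Lambda-\Lambda')^2\leq C\|H\|^2 .
$$
\end{lem}

\begin{proof}
Let $h_1\geq\dots\geq h_n\geq0$ be the eigenvalues of $H$. A Gaussian integral gives
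$$
\E_0\Lambda^k=\prod_i\big[(1+h_i)^{k-1}\{1-(k-1)h_i\}\big]^{-q/2}.
$$
Thus $\E_0\Lambda^2=\prod_i(1-h_i^2)^{-q/2}$ and $\E_0\Lambda^8=O(1)$. The first claim follows by Jensen's inequality.

The variable $\log\Lambda$ is a quadratic form in $Z$ plus a constant. Its mean is $O(\|H\|_F^2)$, so $\|\log\Lambda\|_{L^8}\leq C\|H\|_F$ by \eqref{eq:whittle}. Since $|\Lambda-1|\leq|\log\Lambda|(1+\Lambda)$, the Cauchy--Schwarz and Jensen inequalities give the second claim.

Finally, $\Lambda'$ is the likelihood ratio of $(I-ee^\top)Z$. Hence $\E_0\Lambda'^2=\prod_{i<n}(1-h_i'^2)^{-q/2}$, where the $h_i'$ are the eigenvalues of the compression of $H$ to $e^\perp$. By interlacing, $h_i'\geq h_{i+1}$. Therefore $\E_0\Lambda^2\leq(1-h_1^2)^{-q/2}\,\E_0\Lambda'^2$. The last claim follows from $\E_0(\Lambda-\Lambda')^2=\E_0\Lambda^2-\E_0\Lambda'^2$.
\end{proof}

\subsection{Proof of the Theorem in Section \ref{sec:lower}}

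\subsection*{Proof of Theorem \ref{thm:lower}}

Fix $L'\in(0,L+L_0)$ and define
$$
a=\frac{(2\beta+1)s_n}{A_0},\qquad \lambda_*=\Big(\frac a{L'}\Big)^{1/\beta},\qquad N=\frac{n\lambda_*}{\pi},\qquad h(\lambda)=(a-L'|\lambda|^\beta)_+ .
$$
The conditions on $s_n$ give $N\to\infty$ and $N=O(1/\rho_n)$. Hence $a^2N\to0$ and $r_nN\to0$. Also
$$
n\int h\leq aN,\qquad n\int h^2=I_\beta\,a^2N,\qquad I_\beta=\frac{2\beta^2}{(\beta+1)(2\beta+1)} .
$$
We have $ns_n^{1/\beta}=\pi N\{A_0L'/(2\beta+1)\}^{1/\beta}$, and $L'$ can be taken arbitrarily close to $L+L_0$. So it suffices to prove
\begin{equation}\label{eq:goal}
\liminf_{n\to\infty}N\,\mathcal D_n(\phi_n)\geq\frac{2(\beta+1)}{2\beta+1}\cdot\frac{B_\delta}q .
\end{equation}

(1). \emph{The spectrum $f_1=(m+h)I$ belongs to $\F$ for large $n$.} We have
$$
\frac{m+h}{1+a}-1=\frac{m-1-\min(a,L'|\lambda|^\beta)}{1+a},
$$
which is at most $L|\lambda|^\beta$. Since $L'-L<L_0$, there is $\lambda'>0$ with $m-1\geq(L'-L)|\lambda|^\beta$ for $|\lambda|\leq\lambda'$. On this interval the numerator is at least $-L|\lambda|^\beta$. For $|\lambda|>\lambda'$ the same bound holds once $a\leq(L-L_*)\lambda'^\beta$.

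(2). \emph{Whitening.} For an even real function $g$, let $\mathsf T(g)$ be the $n\times n$ matrix with entries $\int e^{\ii(s-t)\lambda}g$. We use the standard facts
$$
x^*\mathsf T(g)x=\int g|\hat x|^2,\qquad |\mathsf T(g)x|^2\leq\int g^2|\hat x|^2,\qquad \|\mathsf T(g)\|_F^2\leq n\int g^2 .
$$
Put $\Gamma=\mathsf T(m)$ and $E=\Gamma-I$. Then $\|\Gamma^{-1}\|\leq1/\inf m$. Define
$$
H=\Gamma^{-1/2}\mathsf T(h)\Gamma^{-1/2},\qquad e=\frac{\Gamma^{-1/2}e_0}{|\Gamma^{-1/2}e_0|},\qquad \delta_n^2=\delta^2\,e_0^\top\Gamma^{-1}e_0 .
$$
We claim that
\begin{equation}\label{eq:H}
\delta_n=\delta+O(r_n),\qquad \|H\|\leq Ca,\qquad e^\top He\sim a,\qquad \|H\|_F^2\leq\{1+o(1)\}I_\beta a^2N .
\end{equation}

Both $|e_0^\top Ee_0|$ and $|Ee_0|^2$ are $O(r_n)$, and $\Gamma^{-1}=I-E+E\Gamma^{-1}E$. This proves the first claim and shows that $|\Gamma^{-1}e_0-e_0|\to0$. The second claim follows from $\|\mathsf T(h)\|\leq a$. Because $n\lambda_*\to\infty$, we have $e_0^\top\mathsf T(h)e_0=\int hF_n\sim a$. The third claim follows, since
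$$
e^\top He=\frac{(\Gamma^{-1}e_0)^\top\mathsf T(h)\,\Gamma^{-1}e_0}{e_0^\top\Gamma^{-1}e_0}.
$$

For the last claim, $\|H\|_F^2=\tr[\{\Gamma^{-1}\mathsf T(h)\}^2]$ and $\Gamma^{-1}=I-\Gamma^{-1}E$. Hence
$$
\|H\|_F\leq\|\Gamma^{-1}\mathsf T(h)\|_F\leq\|\mathsf T(h)\|_F+C\|E\,\mathsf T(h)\|_F .
$$
Let $z_\lambda=n^{-1/2}(e^{\ii t\lambda})_{t\leq n}$, so that $\mathsf T(h)=n\int h(\lambda)z_\lambda z_\lambda^*$. Since $|\hat z_\lambda|^2$ is a translate of $F_n$, we have $|Ez_\lambda|^2\leq C(|\lambda|^\beta+r_n)$, which is $o(1)$ uniformly on the support of $h$. Using $\mathsf T(h)^2\preceq a\mathsf T(h)$,
$$
\|E\,\mathsf T(h)\|_F^2\leq a\tr\{E\,\mathsf T(h)E\}=an\int h(\lambda)|Ez_\lambda|^2=o(a^2N).
$$
This proves \eqref{eq:H}.

Let $Z=\Gamma^{-1/2}Y$, where $Y$ is the $n\times q$ data matrix. Under $\mathbb H_0$ with spectra $f_0$ and $f_1$, the laws of $Z$ are the measures $P_0$ and $P_1$ of Lemma~\ref{lem:lr}. Put $R=|Z^\top e|^2$. Under $P_0$ it has law $\chi^2_q$ and is independent of $\Lambda'$. Under the alternative with spectrum $f_0$, the mean of $Z$ is $\delta_neu^\top$. Averaging over $u$ shows that the likelihood ratio with respect to $P_0$ is $\ell(R)$, where $\ell=\ell_{\delta_n}$.

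(3). \emph{The power loss is a weighted distance to the oracle.} Write $\phi=\phi_n$, $c_n=c_{\alpha_n}$ and $\phi^*=\mathbf 1\{R>c_n\}$. Then $c_n\to c$ and $\E_0\phi^*=\E_0\phi$. Moreover, $\phi^*-\phi=|\phi^*-\phi|\sgn(R-c_n)$ almost surely. Hence
\begin{equation}\label{eq:Dprime}
\mathcal D':=\mathcal P_{\delta_n}(\alpha_n)-\Pi_n(\phi;f_0,\delta)=\E_0\{(\phi^*-\phi)\ell(R)\}=\E_0\{|\phi^*-\phi|\,|\ell(R)-\ell(c_n)|\}\geq0 .
\end{equation}
By \eqref{eq:H}, $N\mathcal D'=N\mathcal D_n(\phi)+o(1)$. To prove \eqref{eq:goal}, we may pass to a subsequence along which $N\mathcal D'\to d<\infty$.

For every $y>0$,
$$
\E_0|\phi^*-\phi|\leq\mathcal D'/y+P_0\{|\ell(R)-\ell(c_n)|\leq y\}.
$$
Thus $\E_0(\phi^*-\phi)^2\to0$. By Lemma~\ref{lem:lr} and \eqref{eq:H}, $\E_0\{(\phi^*-\phi)(\Lambda-\Lambda')\}=o(a)$.

Under $P_1$, $R/(1+e^\top He)$ has law $\chi_q^2$. So $\E_1\phi^*-\E_0\phi^*\sim A_0a$. Since $f_1\in\F$,
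\begin{equation}\label{eq:size}
\frac{A_0a}{2\beta+1}=s_n\geq\E_1\phi-\E_0\phi=A_0a-\E_0\{(\phi^*-\phi)(\Lambda'-1)\}+o(a).
\end{equation}

(4). \emph{Reducing the size costs power.} Define
$$
\Xi_n(y)=\E_0\big\{y\sgn(R-c_n)-|\ell(R)-\ell(c_n)|\big\}_+,\qquad y\in\R .
$$
Since $|\phi^*-\phi|\leq1$ and $R$ is independent of $\Lambda'$, \eqref{eq:Dprime} gives, for every $t>0$,
\begin{equation}\label{eq:dual}
\E_0\{(\phi^*-\phi)(\Lambda'-1)\}\leq t\,\mathcal D'+t\,\E_0\,\Xi_n\{(\Lambda'-1)/t\}.
\end{equation}

Put $p_*=g_0(c)/\ell_\delta'(c)=A_0^2/B_\delta$ and fix $\eta>0$. For large $n$, the density of $\ell(R)$ is at most $p_*+\eta$ on an interval of fixed length centered at $\ell(c_n)$. Only one side of $c_n$ contributes to $\Xi_n(y)$, so $\Xi_n(y)\leq(p_*+\eta)y^2/2$ when $|y|$ is below a fixed threshold. In general $\Xi_n(y)\leq|y|$. Therefore
$$
\Xi_n(y)\leq(p_*+\eta)y^2/2+C_\eta y^4\qquad\text{for all }y .
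$$
Take $t=\vartheta aN$ with $\vartheta>0$ fixed. By Lemma~\ref{lem:lr} and \eqref{eq:H}, the right side of \eqref{eq:dual} is at most
$$
a\Big\{\vartheta d+\frac{(p_*+\eta)qI_\beta}{4\vartheta}+O(N^{-1})+o(1)\Big\}.
$$
Insert this in \eqref{eq:size}, divide by $a$, and let $n\to\infty$ and then $\eta\to0$. Taking the infimum over $\vartheta$ yields
$$
\frac{2\beta A_0}{2\beta+1}\leq\sqrt{p_*\,q\,I_\beta\,d}.
$$
This is equivalent to $d\geq2(\beta+1)B_\delta/\{(2\beta+1)q\}$, which proves \eqref{eq:goal}. \qed

\subsection{Proof of Theorems in Section \ref{sec:test}}

\subsection*{Proof of Theorem \ref{thm:upper}}

The claims about $b_n(f)$ were proved in Lemma~\ref{lem:cov}. Both statistics have the form $\xi^\top M\xi$, with $M$ a function of $\zeta$. Let $c'=c+O(\rho_n)$ denote the critical value.

(1). \emph{Decoupling.} Given $\zeta$, the vector $\zeta_0$ is Gaussian with some mean $\mu$ and covariance $\Sigma$. Parts (a) and (b) of Lemma~\ref{lem:cov} give $\E|\mu|^2\leq Cr_n$ and $\|\Sigma-I\|\leq Cr_n$.

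Let $Z_0\sim N(0,I)$ and let $\mathcal B$ be a Borel set with $\mathcal B=-\mathcal B$. Then $P(\mu+\Sigma^{1/2}Z_0+\delta u\in\mathcal B)$ is an even function of $\mu$. Uniformly in $\mathcal B$, it has bounded second derivatives in $\mu$ and is Lipschitz in $\Sigma$ near $I$. So it differs from its value at $(0,I)$ by at most $C(|\mu|^2+r_n)$.

The vector $Z_0+\delta u$ is spherically symmetric, and its squared length has distribution function $G_\delta$. Thus, with $\tilde u$ uniform on the sphere and independent of $\zeta$,
\begin{equation}\label{eq:decouple}
P(\xi^\top M\xi\leq c')=\E\,G_\delta\big(c'/\tilde u^\top M\tilde u\big)+O(r_n).
\end{equation}
Let $D=\hat V-I$ and $\mathcal E=\{\|D\|\leq1/8,\ \|\hat\Omega-I\|\leq1/8\}$. By Lemma~\ref{lem:cov}(c), $P(\mathcal E^c)=o(\rho_n)$.

(2). \emph{The pooled test.} Write $q\hat\Omega^{-1}/\tr\hat\Omega^{-1}=I+Q$, so that $\tr Q=0$. On $\mathcal E$ we have $\|Q\|\leq\min\{1/2,\,C\|\hat\Omega-I\|\}$. Also
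$$
M=\frac{I+Q}{\chi},\qquad \chi=\frac{\tr\{(I+Q)\hat V\}}q=\chi_0+\frac{\tr(QD)}q,\qquad \chi_0=\frac{\tr\hat V}{q},
$$
and $\chi,\chi_0\in[7/8,9/8]$ on $\mathcal E$. The average of $\tilde u^\top Q\tilde u$ over $\tilde u$ is zero. Taylor's formula therefore gives, on $\mathcal E$,
$$
\E\Big\{G_\delta\Big(\frac{c'\chi}{1+\tilde u^\top Q\tilde u}\Big)\,\Big|\,\zeta\Big\}=G_\delta(c'\chi_0)+O\big(\|\hat\Omega-I\|^2+\|\hat\Omega-I\|\,\|D\|\big).
$$
By Lemma~\ref{lem:cov}(c), the error has expectation $o(\rho_n)$. Hence $P(T_n\leq c')=\E\,G_\delta(c'\chi_0)+o(\rho_n)$.

We have $\E\chi_0=1+b_n(f)$ and $\E|\chi_0-1|^3=O(\rho_n^{3/2})$. With $\mathsf W=\mathrm{diag}(w_j)\otimes I_q$, Lemma~\ref{lem:cov}(b) gives
$$
\Var\chi_0=2q^{-2}\tr(\mathsf W\mathsf C\mathsf W\mathsf C)\sim2v_n/q .
$$
A second-order expansion of $G_\delta$ at $c$ yields
$$
P(T_n\leq c')=G_\delta(c)+g_\delta(c)\{c'-c+c\,b_n(f)\}+c^2g_\delta'(c)\,v_n/q+o(\rho_n).
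$$
Since $(c-q+2)/2=-c\,g_0'(c)/g_0(c)$, the terms in $v_n$ add up to
$$
c^2\{g_\delta'(c)-g_\delta(c)g_0'(c)/g_0(c)\}\,v_n/q=B_\delta v_n/q .
$$
This proves \eqref{eq:expT}.

(3). \emph{The Wald test.} Here $M=\hat V^{-1}$, and on $\mathcal E$,
$$
1/\tilde u^\top M\tilde u=1+\tilde u^\top D\tilde u-\tilde u^\top D^2\tilde u+(\tilde u^\top D\tilde u)^2+O(\|D\|^3).
$$
By Lemma~\ref{lem:cov}(b) and the Gaussian moment formula, $\E(\tilde u^\top D\tilde u)^2\sim2v_n$ and $\E\,\tilde u^\top D^2\tilde u\sim(q+1)v_n$. Up to $o(\rho_n)$, the left side restricted to $\mathcal E$ therefore has mean $1+b_n(f)-(q-1)v_n$ and variance $2v_n$. We expand \eqref{eq:decouple} as before. Since $(c+q)/2-(q-1)=(c-q+2)/2$, we obtain \eqref{eq:expW}. \qed

\subsection*{Proof of Corollary \ref{cor:frontier}}

By Theorem~\ref{thm:upper} with $\delta=0$,
$$
\alpha_n=\alpha-A_0\{L_0b(\kappa)+x\}\rho_n+o(\rho_n),\qquad \sup_{f\in\F}\Pi_n(\phi_{n,x};f,0)=\alpha+A_0\{Lb(\kappa)-x\}\rho_n+o(\rho_n).
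$$
The supremum is reached, up to $o(\rho_n)$, at $f=(1-L|\lambda|^\beta)_+I$. This gives $\mathcal S_n$. The formula for $\mathcal D_n$ follows from \eqref{eq:expT} and $\mathcal P_\delta'(\alpha)=A_\delta/A_0$. Finally, $n\rho_n^{1+1/\beta}=1$ and $v(\kappa)b(\kappa)^{1/\beta}=C_\beta$. \qed

\subsection*{Proof of Corollary \ref{cor:minimax}}

Elementary calculus shows that
$$
\mathcal R(y)=\min_{b>0}\big\{A_\delta\,y\,b+q^{-1}B_\delta C_\beta\,b^{-1/\beta}\big\}.
$$
For the upper bounds, take $x=Lb(\kappa)+\eta$ with $\eta>0$. By Theorem~\ref{thm:upper}, $\phi_{n,x}\in\mathcal H_n$ for large $n$. Its loss at $f_0$ is
$$
\big[A_\delta\{(L+L_0)b(\kappa)+\eta\}+q^{-1}B_\delta v(\kappa)+o(1)\big]\rho_n .
$$
Its largest loss over $\F$ is bounded by the same expression with $L_0=L$. Minimize over $\kappa$ and let $\eta\to0$.

For the lower bounds, let $\phi_n\in\mathcal H_n$ have loss $O(\rho_n)$ at $f_0$ along a subsequence. The Neyman--Pearson inequality in \eqref{eq:Dprime} gives $\Pi_n(\phi_n;f_0,\delta)\leq\mathcal P_\delta(\alpha_n)+O(r_n)$. Hence $0\leq\alpha-\alpha_n=O(\rho_n)$, and we may assume that $(\alpha-\alpha_n)/\rho_n\to s$. Then $\mathcal S_n(\phi_n)\leq s'\rho_n$ eventually, for each $s'>s$. The loss equals $\mathcal P_\delta(\alpha)-\mathcal P_\delta(\alpha_n)+\mathcal D_n(\phi_n)$. By Theorem~\ref{thm:lower}, the lower limit of its ratio to $\rho_n$ is at least
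$$
\frac{A_\delta}{A_0}\,s+\frac{B_\delta C_\beta}{q}\Big\{\frac{A_0(L+L_0)}{s'}\Big\}^{1/\beta}.
$$
Letting $s'\downarrow s$ gives at least $\mathcal R(L+L_0)$. The minimax bound follows by taking $m=1+L|\lambda|^\beta$. \qed

\subsection*{Proof of Theorem \ref{thm:nongauss}}

We compare $P(T_n\leq c')$ with its value for Gaussian innovations and the same filter. Call a quantity \emph{negligible} if it is $O(n^{-k})$ for every $k$, uniformly over the filters. Recall that $K\asymp1/\rho_n\leq n^{2/3}$.

Enumerate the scalar innovations as $\varepsilon_1,\varepsilon_2,\dots$, and write $\zeta_j=\sum_ia_{j,i}\varepsilon_i$ with $a_{j,i}\in\R^q$. The transfer function of the filter is bounded because $f$ is. Each $a_{j,i}$ is a Fourier coefficient of a column of it multiplied by $\hat e_j$. Hence
\begin{equation}\label{eq:small}
|a_{j,i}|^2\leq C\Big(\int|\hat e_j|\Big)^2\leq C\mu_n,\qquad \sum_i|a_{j,i}|^2\leq C,\qquad \mu_n:=\frac{\log^2n}{n}.
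\end{equation}

Regard $\mathcal X=(\zeta_0,\hat V,\hat\Omega)$ as a point of $\R^{d_0}$, where $d_0=q+q(q+1)$. Let $\omega=(y,s,s')$ be a dual variable and put $\tau=|\omega|$. Then
$$
\langle\omega,\mathcal X\rangle=\mathsf b^\top\varepsilon+\varepsilon^\top\mathsf A\varepsilon,\qquad \mathsf b_i=y^\top a_{0,i},\qquad \mathsf A_{ik}=\sum_{j=1}^Ja_{j,i}^\top(w_js+s'/J)\,a_{j,k}.
$$
Our bounds on characteristic functions do not depend on the number of innovations. They can be proved for a long finite truncation and then passed to the limit. We fix $\gamma>0$ so small that $4\gamma(d_0+6)<1/4$.

(1). \emph{Smoothing.} Let $\Upsilon$ be a smooth nonincreasing function, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $\varpi(V,O)\in[0,1]$ be a smooth function that equals $1$ near $(I,I)$ and vanishes unless $\|V-I\|,\|O-I\|\leq1/8$. Put $\nu=Kn^\gamma$ and define
$$
\mathsf t(z,V,O)=\frac{q\,z^\top O^{-1}z}{\tr(O^{-1}V)},\qquad
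\Phi_{c'}(z,V,O)=\varpi(V,O)\,\E_u\Upsilon\big[\nu\{\mathsf t(z+\delta u,V,O)-c'\}\big].
$$
By Lemma~\ref{lem:cov}(c), for either innovation law,
$$
P(T_n\leq c')-o(\rho_n)\leq\E\,\Phi_{c'}(\mathcal X)\leq P(T_n\leq c'+1/\nu).
$$
We have $1/\nu=o(\rho_n)$, and \eqref{eq:expT} is locally uniform in $x$ in the Gaussian case. It therefore suffices to show that $\E\,\Phi_{c'}(\mathcal X)$ changes by $o(\rho_n)$ when the innovations are made Gaussian, uniformly for $c'$ near $c$.

The function $\Phi=\Phi_{c'}$ is even in $z$ and has uniformly bounded support. Its derivatives of order $k$ are $O(\nu^k)$. So its Fourier transform $\tilde\Phi$ is bounded, and the integral of $|\tilde\Phi|$ over $\tau>Kn^{2\gamma}$ is negligible.

We next show that, for a small constant $c_1>0$ and every $k$,
\begin{equation}\label{eq:cone}
|\tilde\Phi(\omega)|\leq C_k\tau^{-k}\quad\text{outside the cone }\ \mathcal K=\{\omega:\min(|y|,\|s\|_F)\geq c_1\tau\}.
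\end{equation}
For fixed $u$, split $\Upsilon\{\nu(\mathsf t-c')\}$ into two smooth functions of $\mathsf t$. The first does not depend on $n$ or $c'$ and vanishes for $\mathsf t\geq c/2$. The second is bounded by $1$ and supported in $c/4\leq\mathsf t\leq2c$. The first satisfies \eqref{eq:cone} for all $\omega$.

On the support of the second, $|\nabla\mathsf t|$ is bounded above, while $|\nabla_z\mathsf t|$ and $|\nabla_V\mathsf t|$ are bounded below. If $c_1$ is small, every $\omega\notin\mathcal K$ thus makes an angle bounded away from zero with $\pm\nabla\mathsf t$. Let $\mathsf v$ be the projection of $\omega/\tau$ onto $(\nabla\mathsf t)^\perp$. This vector field has bounded derivatives, annihilates functions of $\mathsf t$, and satisfies $\langle\omega,\mathsf v\rangle\geq\tau/C$. Integrating by parts $k$ times along $\mathsf v$ proves \eqref{eq:cone}.

By Fourier inversion and the evenness of $\Phi$, it remains to prove two statements. With $\varepsilon^G$ denoting Gaussian innovations and $F(\varepsilon)=\cos(\mathsf b^\top\varepsilon)\exp(\ii\varepsilon^\top\mathsf A\varepsilon)$,
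\begin{equation}\label{eq:low}
|\E F(\varepsilon)-\E F(\varepsilon^G)|\leq C(1+\tau)^6\mu_n ,
\end{equation}
and, for either innovation law,
\begin{equation}\label{eq:high}
\E\,e^{\ii\langle\omega,\mathcal X\rangle}\ \text{ is negligible, uniformly over }\omega\in\mathcal K\text{ with }n^{4\gamma}\leq\tau\leq Kn^{2\gamma}.
\end{equation}
Indeed, the ball $\tau\leq n^{4\gamma}$ then contributes $O(n^{4\gamma(d_0+6)}\mu_n)=o(\rho_n)$, and all other frequencies contribute a negligible amount.

(2). \emph{Proof of \eqref{eq:low}.} Put
$$
\sigma_i^2=(1+\tau)^2\Big\{|a_{0,i}|^2+\sum_{j=1}^J(w_j+1/J)|a_{j,i}|^2\Big\}.
$$
By \eqref{eq:small}, $\sum_i\sigma_i^2\leq C(1+\tau)^2$ and $\max_i\sigma_i^2\leq C(1+\tau)^2\mu_n$. Moreover,
$$
|\mathsf b_i|\leq\sigma_i,\qquad |\mathsf A_{ik}|\leq\frac{\sigma_i\sigma_k}{1+\tau},\qquad |\mathsf A_{i\cdot}|\leq C\sigma_i,
$$
where $\mathsf A_{i\cdot}$ is the $i$th row. Evaluate $F$ at any vector with independent centered coordinates and bounded moments. The chain rule and \eqref{eq:whittle} show that $\partial_{i_1}\cdots\partial_{i_k}F$ has $L^2$ norm at most $C\sigma_{i_1}\cdots\sigma_{i_k}$ there.

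We replace the innovations by Gaussian ones one at a time, following Lindeberg, and expand to fourth order. This gives
$$
\E F(\varepsilon)-\E F(\varepsilon^G)=\frac{\E\varepsilon_1^3}{6}\sum_i\E\,\partial_i^3F(\varepsilon^{(i)})+O\Big(\sum_i\sigma_i^4\Big).
$$
Here $\varepsilon^{(i)}$ has Gaussian coordinates before $i$, zero at $i$, and the original coordinates after $i$. A second replacement, to third order, makes all the coordinates other than $i$ Gaussian at a cost of $O(\sigma_i^3\sum_k\sigma_k^3)$. The resulting expectation is zero, because $\partial_i^3F$ is odd. The total error is $O\{\sum_i\sigma_i^4+(\sum_i\sigma_i^3)^2\}$, which proves \eqref{eq:low}.

(3). \emph{Proof of \eqref{eq:high}.} Let $\omega\in\mathcal K$. Lemma~\ref{lem:cov}(a,b), \eqref{eq:small} and $K/J\to0$ give
\begin{gather*}
|\mathsf b|^2\asymp\tau^2,\qquad \max_i\mathsf b_i^2\leq C\tau^2\mu_n,\qquad \|\mathsf A\|_F^2\asymp\tau^2/K,\qquad \|\mathsf A\|\leq C\tau/K,\\
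\max_i|\mathsf A_{i\cdot}|^2\leq C\tau^2\mu_n/K,\qquad \sum_i\mathsf A_{ii}^2\leq C\tau^2\mu_n=o(\tau^2/K).
\end{gather*}
Let $\psi$ be the characteristic function of an innovation. There is $x_0>0$ such that $|\psi(x)|\leq e^{-x^2/4}$ and $1-|\psi(x)|^2\geq x^2/2$ for $|x|\leq x_0$.

\emph{Case $\tau\geq K^{1/2}n^\gamma$.} Averaging over random partitions shows that some index set $\mathcal I$ gives an off-diagonal block $\mathsf B=(\mathsf A_{ik})_{i\notin\mathcal I,\,k\in\mathcal I}$ with
$$
\|\mathsf B\|_F^2\geq\tau^2/(CK)\geq n^{2\gamma}/C .
$$
We use the symmetrization of \citet{gotze1979}. Let $\varepsilon'_{\mathcal I}$ be an independent copy of $\varepsilon_{\mathcal I}$, and put $\mathsf x=2\mathsf B(\varepsilon_{\mathcal I}-\varepsilon'_{\mathcal I})$. Condition on the innovations outside $\mathcal I$, apply the Cauchy--Schwarz inequality, and then integrate those innovations out. This gives
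$$
|\E\,e^{\ii\langle\omega,\mathcal X\rangle}|^2\leq\E\prod_{i\notin\mathcal I}|\psi(\mathsf x_i)| .
$$
Since $\tau\leq Kn^{2\gamma}$, we have $\max_i|\mathsf B_{i\cdot}|^2\leq Cn^{-1/4}$. By \eqref{eq:whittle}, for every $k$,
$$
P\big(\max_i|\mathsf x_i|>x_0\big)\leq C\sum_i|\mathsf B_{i\cdot}|^{2k}\leq Cn^{-(k-1)/4}\|\mathsf B\|_F^2 .
$$
This probability is negligible. Next, $\E|\mathsf x|^2=8\|\mathsf B\|_F^2$. By \eqref{eq:whittle}, the centered $L^k$ norm of $|\mathsf x|^2$ is at most $C\|\mathsf B\|\,\|\mathsf B\|_F\leq CK^{-1/2}\|\mathsf B\|_F^2$. So $P(|\mathsf x|^2<4\|\mathsf B\|_F^2)$ is negligible too. Outside these two events, the product is at most $\exp(-\|\mathsf B\|_F^2)$, which is negligible.

\emph{Case $n^{4\gamma}\leq\tau<K^{1/2}n^\gamma$.} Now $\max_i|\mathsf b_i|\to0$. Put each index in a set $\mathcal I$ independently with probability $n^{-4\gamma}$. Since $n^{4\gamma}\mu_n\to0$, the inequalities of Chebyshev and Markov show that some realization satisfies
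$$
\sum_{i\in\mathcal I}\mathsf b_i^2\geq n^{4\gamma}/C,\qquad \sum_{i\in\mathcal I}|\mathsf A_{i\cdot}|^2\leq Cn^{-2\gamma}.
$$
Let $\mathsf R$ be the centered sum of the terms of $\varepsilon^\top\mathsf A\varepsilon$ that involve an index in $\mathcal I$. By \eqref{eq:whittle}, $\|\mathsf R\|_{L^k}\leq Cn^{-\gamma}$ for every $k$. Replace $e^{\ii\mathsf R}$ by its Taylor polynomial $\mathsf P$ of order $k-1$. The error in the expectation is $O(n^{-k\gamma})$. The polynomial $\mathsf P$ has degree less than $2k$ in the innovations, and $\|\mathsf P\|_{L^2}\leq C$.

Condition on the innovations outside $\mathcal I$, and expand
$$
\prod_{i\in\mathcal I}e^{\ii\mathsf b_i\varepsilon_i}=\sum_{\mathcal U\subset\mathcal I}\ \prod_{i\in\mathcal U}\{e^{\ii\mathsf b_i\varepsilon_i}-\psi(\mathsf b_i)\}\prod_{i\in\mathcal I\setminus\mathcal U}\psi(\mathsf b_i).
$$
The terms are orthogonal. Those with $|\mathcal U|\geq2k$ have zero expectation against $\mathsf P$. With $\pi_i=1-|\psi(\mathsf b_i)|^2\geq\mathsf b_i^2/2$, the remaining terms have total squared norm
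$$
\sum_{|\mathcal U|<2k}\ \prod_{i\in\mathcal U}\pi_i\prod_{i\in\mathcal I\setminus\mathcal U}(1-\pi_i)\leq4^k\prod_{i\in\mathcal I}(1-\pi_i/2)\leq4^k\exp(-n^{4\gamma}/C).
$$
The Cauchy--Schwarz inequality now gives $|\E\,e^{\ii\langle\omega,\mathcal X\rangle}|=O(n^{-k\gamma})$. Since $k$ is arbitrary, \eqref{eq:high} follows. \qed

\end{document}
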